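\documentclass[a4paper,10pt,oneside]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\MK}{\mathfrak{M}_K}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{MainTheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{notation}{Notations}

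\title{$p$-adic exponential fields, the $p$-adic logarithm and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a valued field of mixed characteristic, and let $E:(K,+)\to K^*$ be a morphism which agrees to first order with the $p$-adic exponential near $0$. We prove that the valued exponential field $(K,E)$ is undecidable, whatever $K$ and $E$ are. In particular, every extension of the $p$-adic exponential to $\Cp$ gives an exponential field which interprets arithmetic. We also prove that the logarithm on the principal units interprets arithmetic over every infinitely ramified algebraic extension of $\Qp$. These results are unconditional.
\end{abstract}

\section{Introduction}

The two classical exponential fields behave in opposite ways. The kernel of the complex exponential defines $\Z$, so $\C_{exp}$ is undecidable. The real exponential has no kernel, and A.~Macintyre and A.~Wilkie \cite{MW} derived the decidability of $\R_{exp}$ from Schanuel's conjecture.

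In the $p$-adic case, the series $\exp(x)$ converges only for $v(x)>1/(p-1)$, and model theory has dealt with the function on this disc. Macintyre \cite{Mac} began the study of the ring $\Zp$ with the map $E_p(x)=\exp(px)$ (or $\exp(4x)$ if $p=2$). N.~Mariaule \cite{Mar} proved that its theory is decidable under the $p$-adic Schanuel conjecture. More recently, S.~Eterovi\'c and F.~Vermeulen \cite{EV} studied the exponential on its disc of convergence in $\Cp$ inside a Hensel minimal structure.

These are counterparts of results on the \emph{restricted} real exponential. The theorem of Macintyre and Wilkie is about the total function, so one may ask for a decidable $p$-adic exponential \emph{field}. There are many candidates. As $\Cp^*$ is divisible, $\exp$ extends to a morphism $\Cp\to\Cp^*$ (see \cite[Chapter 5]{Rob}). Every such extension is injective, so the argument used for $\C_{exp}$ does not apply. One is also free to replace $\Cp$ by another valued field, possibly of higher rank. We show that none of these choices gives a decidable structure.

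Let $K$ be a valued field of characteristic $0$ and residue characteristic $p$, with $v(p)=1$. We call a morphism $E:(K,+)\to K^*$ a \emph{regular exponential} if there are $c\in K^*$ and an integer $r\geq 2$ such that
\begin{equation}\label{regular}
v(E(x)-1-cx)\geq v(cx)+1\quad\mbox{whenever }v(cx)\geq r.
\end{equation}
Any extension of $\exp$ or of $E_p$ is regular, with $r=2$. If $v$ has rank one, any morphism with a nonzero derivative at $0$ is regular. Recall that a structure is \emph{hereditarily undecidable} if every deductively closed subset of its theory is undecidable.

\begin{MainTheorem}
Let $E$ be a regular exponential on a valued field $K$ of mixed characteristic. Then $(K,+,\cdot,0,1,\OK,E)$ is hereditarily undecidable and has the independence property. If $v$ has rank one, this structure interprets $(\N,+,\cdot)$. If moreover $K$ is complete, the same conclusions hold for the pure exponential field $(K,+,\cdot,0,1,E)$.
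\end{MainTheorem}

For the first assertion, we do not assume that $K$ is henselian, and we make no assumption on its residue field or value group. The proof also applies to the logarithm, which is canonically defined on $1+\MK$. We show in Theorem \ref{log theorem} that it interprets arithmetic over any infinitely ramified algebraic extension of $\Qp$. For algebraic extensions with finite residue field, this determines exactly how far the result of \cite{Mar} extends (Corollary \ref{dichotomy}).

Here is the idea. If $v(x)$ is small and positive, the series $\log(1+x)$ usually has a single dominant term $\pm x^{p^n}/p^n$, where $n$ depends on $v(x)$. So, if $v(u)$ is much smaller than $v(x)$,
$$\frac{\log(1+ux)}{\log(1+x)}\quad\mbox{is close to}\quad u^{p^n}.$$
The precision does not depend on $n$. By letting $x$ vary, we get all the powers of Frobenius from one formula. We prepare this computation in section \ref{relations}, in a form which covers both exponentials and logarithms, and we write the formula in section \ref{frobenius}. In section \ref{coding}, we use Artin--Schreier equations to code arbitrary finite relations on the exponents $n$. The theorems are deduced in section \ref{undecidability}.

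The coding adapts known ideas. The use of the Artin--Schreier map to obtain the independence property is due to J.-L.~Duret \cite{Dur} and to I.~Kaplan, T.~Scanlon and F.~Wagner \cite{KSW}. Moore matrices are used for this purpose in the appendix by M.~Bays to \cite{CH}. Powers of Frobenius are a classical source of undecidability in characteristic $p$, see \cite{BDL,Phe}. Undecidable expansions of $\Qp$ of another kind, by two multiplicative subgroups, appear in \cite{Mar2}.

Our results concern the full first-order theory. We do not settle the existential theory, and we do not remove the hypothesis from the theorem of \cite{Mar}.

\begin{notation}
Throughout, $K$ is a valued field of characteristic $0$, with valuation ring $\OK$, maximal ideal $\MK$, value group $\Gamma$ and residue field $k$ of characteristic $p$. The residue of $x$ is $\overline{x}$. We identify $\Q$ with $\Q\cdot v(p)\subseteq\Q\otimes\Gamma$. Decimal numbers denote exact rationals. Linear inequalities with rational coefficients between valuations are first-order conditions.

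For $\gamma>0$, we set $U_\gamma=\{y\in K\mid v(y-1)\geq\gamma\}$. We fix $\varepsilon=1/(8p)$. For $x,y\in K^*$, we write $x\sim y$ if $x/y\in U_\varepsilon$. Finally, $\wp(y)=y^p-y$.
\end{notation}

\section{Logarithmic relations}\label{relations}

We will use two consequences of the binomial formula. Let $\gamma$ be a rational number with $0<\gamma\leq 1$. First, $v(y^p-1)\geq\min\{p\,v(y-1),\,v(y-1)+1\}$ for $y\in U_\gamma$. So, for every positive integer $M$,
\begin{equation}\label{contraction}
y^{p^j}\in U_M\ \mbox{ for all $y\in U_\gamma$, as soon as $j$ is large in terms of $\gamma$ and $M$.}
\end{equation}
Second, $(y-1)^{p^j}\equiv y^{p^j}-1 \bmod p\OK$ for $y\in\OK$. So, for $y\in K$,
\begin{equation}\label{roots}
y^{p^j}\in U_1\ \mbox{ implies }\ y\in U_{p^{-j}}.
\end{equation}

Let $G$ be a subgroup of $(K,+)\times K^*$. We think of $(a,y)\in G$ as saying that $a$ is a logarithm of $y$. Let $G^\circ$ be the subgroup of those $(a,y)\in G$ such that $v(a)\geq -N$ and $v(y-1)\geq 1/N$ for some positive integer $N$. Let $I\subseteq K^*$ be the projection of $G^\circ$ on the second factor.

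\begin{definition}
We say that $G$ is a \emph{logarithmic relation} on $K$ if:
\begin{enumerate}
\item[(L1)] there is a positive integer $r$ such that $v(y-1-a)\geq v(a)+1$ for all $(a,y)\in G$ with $v(a)\geq r$ and $y\in U_r$;
\item[(L2)] for every rational $\gamma\in(0,1)$, the group $U_\gamma\cap IU_1$ has finite index in $U_\gamma$;
\item[(L3)] every nonempty open interval with rational endpoints meets $\Gamma$.
\end{enumerate}
\end{definition}

An exponential need not be onto $1+\MK$. Condition (L2) will be our substitute for surjectivity.

\begin{prop}\label{exp relation}
Let $E$ be a regular exponential on $K$, with $c$ and $r$ as in (\ref{regular}). Then $G=\{(cx,E(x))\mid x\in K\}$ is a logarithmic relation. Moreover, for every rational $\delta>0$, there is $y\in I$ with $0<v(y-1)<\delta$.
\end{prop}

\begin{proof}
Replacing $E(x)$ by $E(x/c)$, we may assume that $c=1$. Condition (L1) follows from (\ref{regular}). If $v(a)\geq r-j$, then $E(a)^{p^j}\in U_r$. So $E(a)\in U_{p^{-j}}$ by (\ref{roots}), and $E(a)\in I$.

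Let $y_j=E(p^{r-j})$ and $\gamma_j=v(y_j-1)$. We have just seen that $\gamma_j\geq p^{-j}$. On the other hand, $v(y_j^{p^j}-1)=v(E(p^r)-1)=r$ for every $j$. By (\ref{contraction}) with $M=r+1$, the value $\gamma_j$ is eventually smaller than any given positive rational. This proves the last assertion. It also proves (L3): since $\gamma_j\geq p^{-j}$, the integer multiples of $\gamma_j$ meet every rational interval of length greater than $\gamma_j$.

It remains to prove (L2). Let $y\in U_r$. By (\ref{regular}), the quotient $y'=y/E(y-1)$ satisfies $v(y'-1)\geq v(y-1)+1$. Iterating, we find for every positive integer $M$ an element $b$ with $v(b)\geq r$ and $y/E(b)\in U_M$.

Now fix $\gamma$. Choose $j$ such that $y^{p^j}\in U_r$ for all $y\in U_\gamma$, and extend $v$ to an algebraic closure of $K$. Given $y\in U_\gamma$, take $b$ with $v(b)\geq r$ and $y^{p^j}/E(b)\in U_{p^j}$. Set $z=y/E(b/p^j)$. Then $z\in yI$ and
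$$\sum_{\zeta^{p^j}=1}v(z-\zeta)=v(z^{p^j}-1)\geq p^j.$$
So $v(z-\zeta)\geq 1$ for some $p^j$th root of unity $\zeta$. If $y$ and $y'$ lead to the same $\zeta$, then $z/z'\in U_1$, and hence $y/y'\in IU_1$. The index in (L2) is therefore at most $p^j$.
\end{proof}

Until the end of section \ref{coding}, $G$ is a fixed logarithmic relation. We first check that it has the Newton polygon of the usual logarithm. For $n\geq 0$, set
$$\ell_n(\gamma)=p^n\gamma-n,\qquad \beta_n=\frac{1}{(p-1)p^n}.$$
Then
\begin{equation}\label{differences}
\ell_{n+1}(\gamma)-\ell_n(\gamma)=(p-1)p^n(\gamma-\beta_n).
\end{equation}
So $\varphi(\gamma)=\min_n\ell_n(\gamma)$ exists whenever $\gamma$ is larger than some positive rational. For $n\geq 1$, we have $\varphi=\ell_n$ on $[\beta_n,\beta_{n-1}]$. We call the numbers $\beta_n$ the \emph{breaks}. Outside the breaks, the minimum is attained at a single $n$.

\begin{lemma}\label{Newton}
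Let $(a,1+x)\in G^\circ$ with $x\neq 0$.
\begin{enumerate}[(a)]
\item We have $v(a)\geq\varphi(v(x))$, with equality if $v(x)$ is not a break.
\item If $n\geq 1$ and $1.25\,\beta_n\leq v(x)\leq 1.75\,\beta_n$, then $a\sim(-1)^{p-1}x^{p^n}/p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{contraction}), condition (L1) applies to $(p^ja,(1+x)^{p^j})$ for all large $j$. It gives $v(A-a)\geq v(a)+1$, where
$$A=\frac{(1+x)^{p^j}-1}{p^j}=\sum_{i=1}^{p^j}\binom{p^j-1}{i-1}\frac{x^i}{i}.$$
So it is enough to prove both statements for $A$, with $j$ large.

The binomial coefficient above is congruent to $(-1)^{i-1}$ modulo $p$. If $i=hp^m$ with $p\nmid h$, the $i$th term therefore has valuation
$$\ell_m(v(x))+(h-1)p^mv(x).$$
The least of these values is $\varphi(v(x))$. It is attained only once if $v(x)$ is not a break. This proves (a).

Under the hypothesis of (b), formula (\ref{differences}) shows that $\ell_{m+1}(v(x))-\ell_m(v(x))$ is at least $1/4$ for $m\geq n$, and at most $-1/8$ for $m<n$. So the terms with $m\neq n$ have valuation at least $\ell_n(v(x))+1/8$. The terms with $m=n$ and $h\geq 2$ have valuation at least $\ell_n(v(x))+1/(p-1)$. Both margins exceed $\varepsilon$, and the remaining term is the one with $i=p^n$.
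\end{proof}

The next lemma provides elements of $I$ in a prescribed relative position.

\begin{lemma}\label{witnesses}
Let $0<\gamma<\gamma'$ be rationals with $\gamma\leq 1/2$, and let $u_0,\dots,u_m\in\OK$. Then there are $\xi\in K$ with $\gamma<v(\xi)<\gamma'$ and pairs $(a_i,1+x_i)\in G^\circ$ such that
$$v(x_i-u_i\xi)\geq 2\gamma\qquad(0\leq i\leq m).$$
\end{lemma}

\begin{proof}
By (L3), there are infinitely many elements of $K$ with pairwise distinct valuations in $(\gamma,\gamma')$. By (L2) and the pigeonhole principle, two of them, say $z$ and $z'$, satisfy
$$q_i:=\frac{1+u_iz}{1+u_iz'}\in IU_1\quad\mbox{for all }i.$$
Let $\xi=z-z'$. As $v(z)\neq v(z')$, we have $\gamma<v(\xi)<\gamma'$. Also $q_i-1=u_i\xi/(1+u_iz')$, so $v(q_i-1-u_i\xi)\geq 2\gamma$. Choose $1+x_i\in I\cap q_iU_1$. Then $v(1+x_i-q_i)\geq 1\geq 2\gamma$, and the lemma follows.
\end{proof}

\section{Definability of the powers of Frobenius}\label{frobenius}

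If $v$ has rank one, then $G^\circ=\{(a,y)\in G\mid v(y-1)>0\}$ is definable in $(K,\OK,G)$. In general it need not be. So we write our formulas with a predicate $G'$, which will be interpreted by a subset of $G^\circ$.

To use Lemma \ref{Newton}(b), we need a first-order condition which keeps $v(x)$ away from the breaks. We obtain it by testing $\varphi$ at three nearby points.

\begin{definition}\label{centred}
A pair $(a_0,x_0)$ is \emph{centred} if $v(x_0)<\beta_1$ and there are $a_1,a_2,x_1,x_2$ such that:
\begin{enumerate}[(i)]
\item $a_ix_i\neq 0$ and $(a_i,1+x_i)\in G'$ for $i=0,1,2$;
\item $v(x_1)-v(x_0)$ and $v(x_2)-v(x_1)$ have a common value $\tau$, and $100\,\tau\leq v(x_0)\leq 101\,\tau$;
\item $v(a_1)-v(a_0)$ and $v(a_2)-v(a_1)$ have a common value $\Delta$, and $0.014\leq(p-1)\Delta\leq 0.016$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{level}
If $(a_0,x_0)$ is centred, there is a unique integer $n\geq 2$ such that
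$$1.4\,\beta_n\leq v(x_0)\leq 1.62\,\beta_n.$$
\end{lemma}

\begin{proof}
Let $\gamma_i=v(x_i)$. By (ii), $\gamma_0<\gamma_2\leq 1.02\,\gamma_0$. Consecutive breaks have ratio $p$, so $[\gamma_0,\gamma_2]$ contains at most one break.

Suppose that a break $\beta_n$ lies strictly between $\gamma_0$ and $\gamma_2$. By Lemma \ref{Newton}(a),
$$v(a_0)=\ell_{n+1}(\gamma_0)<\ell_n(\gamma_0),\qquad v(a_2)=\ell_n(\gamma_2)<\ell_{n+1}(\gamma_2).$$
Taking the mean and using (iii), we get $v(a_1)<\min\{\ell_n(\gamma_1),\ell_{n+1}(\gamma_1)\}=\varphi(\gamma_1)$. This contradicts Lemma \ref{Newton}(a).

So $\varphi=\ell_n$ on $[\gamma_0,\gamma_2]$ for some $n$. The point $\gamma_1$ is not a break, and at least one of $\gamma_0,\gamma_2$ is not a break. Lemma \ref{Newton}(a) at these two points gives $\Delta=p^n\tau$. Condition (iii) now reads $0.014\,\beta_n\leq\tau\leq 0.016\,\beta_n$, and (ii) gives the required bounds. We have $n\geq 2$ because $\beta_n<\gamma_0<\beta_1$. The intervals $[1.4\,\beta_n,1.62\,\beta_n]$ are pairwise disjoint, so $n$ is unique.
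\end{proof}

We call $n$ the \emph{level} of the pair. Let $(a,x)$ and $(a^*,x^*)$ be centred, of levels $n$ and $n^*$. As $1.62\leq 1.5\cdot 1.4$ and $1.4\,p>1.5\cdot 1.62$, we have
$$n\leq n^*\quad\mbox{iff}\quad v(x^*)\leq 1.5\,v(x).$$
So the ordered set $\Lambda\subseteq\{2,3,\dots\}$ of levels of centred pairs is interpreted in $(K,\OK,G')$ by fixed formulas. From now on, we allow variables ranging over $\Lambda$.

Let $\Fr(n,u,u')$ be the formula which says that there are a centred pair $(a,x)$ of level $n$ and a pair $(a',1+x')\in G'$ such that
$$0\leq v(u)\leq 0.01\,v(x),\qquad v(x'-ux)\geq 1.5\,v(x),\qquad u'=a'/a.$$

\begin{prop}\label{Frobenius}
\begin{enumerate}[(a)]
\item For any $G'\subseteq G^\circ$, if $\Fr(n,u,u')$ holds, then $u'\sim u^{p^n}$.
\item Let $n\geq 2$ and $0\leq v(u)\leq 0.01\,\beta_n$. There is a finite subset of $G^\circ$ such that, whenever $G'$ contains it, $n\in\Lambda$ and $\Fr(n,u,u')$ holds for some $u'$.
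\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $x'=ux(1+\delta)$. Then $v(\delta)\geq 0.49\,v(x)$. By Lemma \ref{level}, both $v(x)$ and $v(x')=v(ux)$ lie in $[1.25\,\beta_n,1.75\,\beta_n]$. So Lemma \ref{Newton}(b) gives
$$u'=a'/a\sim(x'/x)^{p^n}=u^{p^n}(1+\delta)^{p^n}.$$
Now $(1+\delta)^{p^n}\equiv 1+\delta^{p^n}\bmod p\OK$, and $p^nv(\delta)\geq 0.49\cdot 1.4/(p-1)>\varepsilon$. Hence $(1+\delta)^{p^n}\sim 1$.

(b) Let $\gamma=1.5\,\beta_n$ and $\gamma'=1.505\,\beta_n$. As $n\geq 2$, we have $\gamma\leq 1/2$ and $\gamma'<\beta_1$. Also $\gamma'/101<\gamma/100$. By (L3), there is $w\in K$ whose valuation $\tau$ lies between these two numbers. Apply Lemma \ref{witnesses} to
$$(u_0,u_1,u_2,u_3)=(1,w,w^2,u),$$
and assume that $G'$ contains the four resulting pairs $(a_i,1+x_i)$.

For $i\leq 2$, we have $v(x_i)=v(\xi)+i\tau$, and this value lies in $[1.5\,\beta_n,1.54\,\beta_n]$. Condition (ii) of Definition \ref{centred} holds by the choice of $\tau$. By Lemma \ref{Newton}(a), $v(a_i)=\ell_n(v(x_i))$. So the $v(a_i)$ are in arithmetic progression with difference $\Delta=p^n\tau$, and $0.0149\leq(p-1)\Delta\leq 0.015$. Thus $(a_0,x_0)$ is centred, of level $n$.

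Finally, $v(u)\leq 0.01\,v(x_0)$ and $v(x_3-ux_0)\geq 3\beta_n\geq 1.5\,v(x_0)$. So $\Fr(n,u,a_3/a_0)$ holds.
\end{proof}

\section{Coding of finite relations}\label{coding}

We now define a binary relation $R$ on $\Lambda$, depending on parameters. Its definition depends on the residue field.

If $\wp(k)\neq k$, the parameters are $s,s',z\in K$, and $R(i,j)$ is the formula
\begin{equation}\label{code}
\exists b,b',y\quad \Fr(i,s,b)\ \wedge\ \Fr(j,s',b')\ \wedge\ v(\wp(y)-zbb')>0.
\end{equation}
If $\wp(k)=k$, there is one more parameter $m\in\Lambda$, and we require in addition that the element $y$ in (\ref{code}) satisfies
\begin{equation}\label{finite field}
v(y)>0\ \vee\ \Big(v(y)=0\ \wedge\ \exists y'\ \big(\Fr(m,y,y')\wedge v(y'-y)>0\big)\Big).
\end{equation}

\begin{prop}\label{all relations}
Let $N\geq 2$ and $S\subseteq\{2,\dots,N\}^2$. There are values of the parameters and a finite subset of $G^\circ$ such that, whenever $G'\subseteq G^\circ$ contains this subset, we have $\{2,\dots,N\}\subseteq\Lambda$ and the restriction of $R$ to $\{2,\dots,N\}^2$ is $S$.
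\end{prop}

\begin{proof}
For $2\leq i,j\leq N$, set $e_{ij}=p^i+p^{N+j}$. These integers are pairwise distinct. Set $\chi_{ij}=0$ if $(i,j)\in S$, and $\chi_{ij}=1$ otherwise. We will use Proposition \ref{Frobenius}(b) finitely many times. The finite subset in the statement is the union of the sets which it provides.

\medskip
\noindent\emph{First case: $\wp(k)=k$.} If $\F$ is a finite subfield of $k$, some element of $\F$ is not in $\wp(\F)$. A preimage of this element under $\wp$ generates over $\F$ a larger finite subfield of $k$. So $k$ contains a field $\F$ with $p^m$ elements, where $m$ is larger than every $e_{ij}$.

Write $\F=\Fp(\theta)$. The elements $\theta^{e_{ij}}$ are linearly independent over $\Fp$. As the trace form is nondegenerate, there is $z\in\OK$ with $\overline{z}\in\F$ and
$$\mathrm{Tr}_{\F/\Fp}(\overline{z}\,\theta^{e_{ij}})=\chi_{ij}\quad\mbox{for all }i,j.$$
Let $s$ be a lift of $\theta$, and let $s'=s^{p^N}$. By Proposition \ref{Frobenius}, there exist $b,b'$ with $\Fr(i,s,b)$ and $\Fr(j,s',b')$. For any such $b,b'$, the product $bb'$ has residue $\theta^{e_{ij}}$.

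By the same proposition, any $y$ satisfying (\ref{finite field}) has its residue in $\F$, and every element of $\F$ has a lift satisfying (\ref{finite field}). So $R(i,j)$ holds iff $\overline{z}\,\theta^{e_{ij}}\in\wp(\F)$. Since $\wp(\F)$ is the kernel of the trace, this means that $\chi_{ij}=0$.

\medskip
\noindent\emph{Second case: $\wp(k)\neq k$.} Fix $\eta\in\OK$ with $\overline{\eta}\notin\wp(k)$. The residue field may now be finite, so we work with elements of $K$ whose valuation is close to $0$. Let
$$H=\{h\in K\mid v(h)>-1\mbox{ and }v(\wp(y)-h)>0\mbox{ for some }y\in K\}.$$

\begin{claim}\label{H}
The set $H$ is an additive group. It contains $\MK$ and does not contain $\eta$. If $v(y)>-1/p$, then $y^p\equiv y\bmod H$.
\end{claim}

\begin{proof}
Let $B=\{y\in K\mid v(y)>-1/p\}$. If $v(y)<0$, then $v(\wp(y))=p\,v(y)$. It follows that $H=\wp(B)+\MK$. It also follows that $v(\wp(y)-\eta)>0$ would force $y\in\OK$, against the choice of $\eta$. For $y,y'\in B$, the mixed terms of $(y+y')^p$ have positive valuation. So $\wp$ is additive on $B$ modulo $\MK$, and $H$ is a group.
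\end{proof}

Let $d=(N-1)^2$, and let $T$ be an indeterminate. The $d$ monomials $T^{pe_{ij}}$ are linearly independent over $\Fp$. So their Moore matrix
$$\left(T^{p^{d-l}e_{ij}}\right)_{(i,j),\ 0\leq l<d}$$
is invertible. (A linear relation between its columns would give a nonzero additive polynomial of degree at most $p^{d-1}$ with $p^d$ roots.) Hence there are $\lambda_0,\dots,\lambda_{d-1}\in\Fp((T))$ such that $\sum_l\lambda_lT^{p^{d-l}e_{ij}}=\chi_{ij}$ for all $i,j$.

Delete from each $\lambda_l$ the terms of positive degree, and lift the remaining coefficients to $\Z$. We obtain polynomials in $T^{-1}$, still denoted by $\lambda_l$, of degree at most some $D\geq 1$, such that
\begin{equation}\label{Moore}
\sum_{l<d}\lambda_lT^{p^{d-l}e_{ij}}-\chi_{ij}\ \in\ T\Z[T]+pT^{-D}\Z[T].
\end{equation}
By (L3), there is $t\in K$ with
$$v(t)>0,\qquad p^dD\,v(t)<\varepsilon,\qquad p^{d+N}v(t)\leq 0.01\,\beta_N.$$
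We take the parameters
$$s=t^{p^d},\qquad s'=t^{p^{d+N}},\qquad z=\sum_{l<d}\big(\eta\lambda_l(t)\big)^{p^l}.$$
Note that $v(z)>-\varepsilon$.

Fix $i$ and $j$. By Proposition \ref{Frobenius}, there exist $b,b'$ with $\Fr(i,s,b)$ and $\Fr(j,s',b')$, and any such $b,b'$ satisfy $bb'\sim t^{p^de_{ij}}$. As $v(z)>-\varepsilon$, we get
$$zbb'\equiv zt^{p^de_{ij}}=\sum_{l<d}y_l^{p^l}\mod\MK,\qquad\mbox{where }y_l=\eta\lambda_l(t)\,t^{p^{d-l}e_{ij}}.$$
The elements $y_l^{p^h}$ with $h\leq l$ have valuation greater than $-\varepsilon>-1/p$. So $y_l^{p^l}\equiv y_l\bmod H$, by Claim \ref{H}. Moreover, $D\,v(t)<1$, so (\ref{Moore}) gives $\sum_l y_l\equiv\eta\chi_{ij}\bmod\MK$. Altogether,
$$zbb'\equiv\eta\chi_{ij}\mod H.$$
As $v(zbb')>-1$, a suitable $y$ exists in (\ref{code}) iff $zbb'\in H$. By Claim \ref{H}, this happens iff $\chi_{ij}=0$.
\end{proof}

\section{Undecidability of exponentials and logarithms}\label{undecidability}

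We use Trakhtenbrot's theorem in the following form (see \cite{Tra,BGG}). In the language with one binary relation symbol, no recursive set contains all the sentences which have a finite model and none of the sentences which have no model.

\begin{theorem}\label{general}
Let $\mathcal{K}$ be an expansion of the field $K$, in a finite language, in which $\OK$ and a logarithmic relation $G$ are definable, possibly with parameters. Then $\mathcal{K}$ is hereditarily undecidable and has the independence property. If $v$ has rank one, then $\mathcal{K}$ interprets $(\N,+,\cdot)$, with the same parameters.
\end{theorem}

\begin{proof}
Consider the definable family
$$G_{\alpha,\rho}=\{(a,y)\in G\mid v(a)\geq v(\alpha),\ v(y-1)\geq v(\rho)\}\qquad(\alpha,\rho\in K).$$
By (L3), every finite subset of $G^\circ$ lies in a member of this family which is contained in $G^\circ$. We substitute $G_{\alpha,\rho}$ for $G'$ in our formulas, and restrict $R$ to the levels at most a given one. By Proposition \ref{all relations}, we obtain fixed formulas which, as their parameters vary, interpret every nonempty finite set with any binary relation. In particular, $R$ shatters arbitrarily large finite sets, so $\mathcal{K}$ has the independence property.

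Let $\psi$ be a sentence about one binary relation. Let $\psi^*$ be the sentence which says that, for some values of all the parameters, these formulas interpret a model of $\psi$. It is computable from $\psi$.

Let $\mathcal{T}$ be a deductively closed subset of the theory of $\mathcal{K}$. If $\psi$ has a finite model, then $\psi^*$ is true in $\mathcal{K}$, so $\neg\psi^*\notin\mathcal{T}$. If $\psi$ has no model, then $\neg\psi^*$ is logically valid, so $\neg\psi^*\in\mathcal{T}$. By Trakhtenbrot's theorem, $\mathcal{T}$ is undecidable.

Now assume that $v$ has rank one. We take $G'=G^\circ$, which is definable. Then $\Lambda=\{2,3,\dots\}$, and we identify this ordered set with $(\N,<)$. By Proposition \ref{all relations}, we can quantify over the finite binary relations on $\N$, and so over its finite subsets. This gives the arithmetic operations:
\begin{itemize}
\item $a+b=c$ iff $a\leq c$ and there is a bijection from $[0,b)$ to $[a,c)$;
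\item a positive $a$ divides $b$ iff $b$ lies in a finite set in which every nonzero element is the sum of $a$ and of another element of the set;
\item squaring is defined by $n^2+n=\mathrm{lcm}(n,n+1)$, and multiplication by $(a+b)^2=a^2+2ab+b^2$.\qedhere
\end{itemize}
\end{proof}

For complete fields, the valuation can be recovered from the exponential.

\begin{lemma}\label{valuation}
Let $K$ be complete of rank one, and let $E$ be a regular exponential on $K$. Set $A=\{E(x)-1\mid x\in K\}$. Then $\MK=\{x+wx'\mid x,x',w\in A\}$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Proposition \ref{exp relation}. Here $I=E(K)\subseteq 1+\MK$, which gives one inclusion. As $K$ is complete, the successive approximations in that proof converge, so $U_r\subseteq I$. By (\ref{contraction}), for each $\gamma>0$ there is $j$ such that every $y\in U_\gamma$ satisfies $y^{p^j}=E(b)$ for some $b$. Then $y/E(b/p^j)$ is a $p^j$th root of unity. So $I$ has finite index in $IU_\gamma$.

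Let $g\in\MK$ be nonzero, and fix $0<\gamma<v(g)$. For real $\delta\geq\gamma$, the index $[IU_\delta:I]$ is a nonincreasing function of $\delta$ with finitely many values. Let $J$ be its finite set of discontinuities. If $\gamma\leq\delta\leq\delta'$ and $[\delta,\delta']$ does not meet $J$, then $IU_\delta=IU_{\delta'}$. In that case,
\begin{equation}\label{push}
x\in A,\ v(h)\geq\delta\quad\Longrightarrow\quad x+h=x_1+h_1\ \mbox{ with }x_1\in A,\ v(h_1)\geq\delta'.
\end{equation}
By Proposition \ref{exp relation}, there is $w\in A$ whose valuation $\omega>0$ is so small that $v(g)-\omega\geq\gamma$ and $J\cap(J+\omega)=\varnothing$. Choose $\sigma>0$ such that no closed interval of length $\sigma$ meets both $J$ and $J+\omega$.

Suppose that $g=x+wx'+h$, with $x,x'\in A$ and $v(g)\leq v(h)=\delta<\infty$. This holds initially with $x=x'=0$. One of the intervals $[\delta,\delta+\sigma]$ and $[\delta-\omega,\delta-\omega+\sigma]$ does not meet $J$. Accordingly, we apply (\ref{push}) to $x+h$ or to $x'+h/w$. We get a new decomposition of $g$ in which $v(h)$ has increased by at least $\sigma$. After finitely many steps, $v(h)\geq r$. Then $x+h\in A$, because $U_r\subseteq I$.
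\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main theorem}
Let $E$ be a regular exponential on $K$. Then $(K,+,\cdot,0,1,\OK,E)$ is hereditarily undecidable and has the independence property. If $v$ has rank one, it interprets $(\N,+,\cdot)$. If moreover $K$ is complete, the same conclusions hold for $(K,+,\cdot,0,1,E)$.
\end{theorem}

\begin{proof}
The first two assertions follow from Proposition \ref{exp relation} and Theorem \ref{general}. If $K$ is complete of rank one, Lemma \ref{valuation} defines $\MK$ from $E$. This also defines $\OK=\{x\mid x\MK\subseteq\MK\}$, so Theorem \ref{general} applies to the pure exponential field.
\end{proof}

We turn to the logarithm. Let $K$ be an algebraic extension of $\Qp$, or a complete extension of $\Qp$ of rank one. The usual series defines a morphism $\log:1+\MK\to K$. We denote by $K_{log}$ the field $K$ with a predicate for its graph. The domain of $\log$ defines the valuation.

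\begin{theorem}\label{log theorem}
\begin{enumerate}[(a)]
\item If the value group of $K$ is not discrete, then $K_{log}$ is hereditarily undecidable, has the independence property and interprets $(\N,+,\cdot)$.
\item Let $\mathcal{C}$ be a class of finite extensions of $\Qp$ with unbounded ramification indices. Then the set of sentences true in $K_{log}$ for all $K\in\mathcal{C}$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\{(\log y,y)\mid y\in 1+\MK\}$. If $v(x)\geq 2$ and $i\geq 2$, then $v(x^i/i)\geq v(x)+1$. So (L1) holds with $r=2$. For rational $\gamma>0$, every $y\in U_\gamma$ has a logarithm, of valuation at least $\varphi(\gamma)$. So $U_\gamma\subseteq I$, and (L2) holds. In case (a), condition (L3) holds too, and we apply Theorem \ref{general}.

For (b), take fields $K_i\in\mathcal{C}$ whose ramification indices tend to infinity. Let $\mathcal{K}$ be a nonprincipal ultraproduct of the structures $(K_i)_{log}$. The statements used above for (L1) and (L2) are first-order, so they hold in $\mathcal{K}$. A given rational interval meets the value group of $K_i$ for all large $i$, so (L3) holds in $\mathcal{K}$ as well. By Theorem \ref{general}, $\mathcal{K}$ is hereditarily undecidable. The set of sentences in (b) is a deductively closed subset of its theory.
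\end{proof}

Part (a) applies for instance to $\Cp$, to the algebraic closure of $\Qp$, to $\Qp(\mu_{p^\infty})$ and to the maximal tamely ramified extension of $\Qp$. Part (b) applies to the tower of the fields $\Qp(\mu_{p^n})$.

\begin{cor}\label{dichotomy}
Let $K$ be an algebraic extension of $\Qp$ with finite residue field. Then $K_{log}$ is NIP iff $[K:\Qp]$ is finite. Under the $p$-adic Schanuel conjecture, these conditions are also equivalent to the decidability of $K_{log}$.
\end{cor}

\begin{proof}
If the degree is infinite, the value group is not discrete, and Theorem \ref{log theorem}(a) applies.

Assume that the degree is finite. Then there is $j$ such that $y^{p^j}\in U_2$ for all $y\in 1+\MK$. For such $y$, we have $\log y=a$ iff $v(p^ja)\geq 2$ and $y^{p^j}=\exp(p^ja)$. So $K_{log}$ is interpretable in $(\OK,+,\cdot,0,1,E_p)$.

In a basis of $\OK$ over $\Zp$, the map $E_p$ is given by restricted power series. So this ring is interpretable in the subanalytic structure on $\Qp$. That structure is $P$-minimal \cite{DHM}, and hence NIP \cite{HM}. Finally, under the $p$-adic Schanuel conjecture, $(\OK,+,\cdot,0,1,E_p)$ is decidable by \cite[Theorem 4.3 and the remark after it]{Mar}.
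\end{proof}

\begin{Remark}
\leavevmode
\begin{itemize}
\item Finitely many axioms express that $K$ is a valued field, that $0\neq p\in\MK$, and that $E$ is a morphism satisfying (\ref{regular}) with $r=2$ for some $c\neq 0$. They have a model with underlying field $\Cp$. By Theorem \ref{main theorem}, they form a finitely axiomatized, essentially undecidable theory.
\item The situation is different in residue characteristic $0$. For $T=Th(\R_{exp})$, the theory of the models of $T$ with a proper $T$-convex valuation ring is complete and weakly o-minimal \cite{DL}.
\item Two questions remain open here. We do not know whether the existential theory of $(\Cp)_{log}$ is decidable. We also do not know whether the main theorem holds for all nontrivial continuous exponentials.
\end{itemize}
\end{Remark}

\end{document}
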